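\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Tw}{\mathbf{Tw}}
\newcommand{\Tr}{\mathcal{T}\mathit{r}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}[theo]{Example}

\begin{document}
\title{Galois conjugation of twisted automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davydov showed that, for a finite group $G$ of order coprime to 6, the gauge
classes of twisted automorphisms of $k[G]$ form the semi-direct product of
$\Out(G)$ and an abelian group of anti-symmetric twists. We give a short
self-contained proof. Suitable automorphisms of the ground field square and
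cube the anti-symmetric classes while fixing $\Out(G)$, and this forces these
classes to form an abelian subgroup.
\end{abstract}

\section{Introduction}

In \cite{da3} Davydov determined the group $\Aut_\Tw(k[G])$ of gauge classes of
twisted automorphisms of $k[G]$ for a finite group $G$ of order coprime to 6.
These classes describe the monoidal auto-equivalences of the category of
representations of $G$. His result \cite[theorem 6.5]{da3} is the decomposition
$$\Aut_\Tw(k[G])\simeq \Out(G)\ltimes \Aut^{anti}_\Tw(k[G]).$$
The second factor, made of the classes of anti-symmetric invariant twists, is
abelian. Its elements correspond to normal abelian subgroups of $G$ carrying an
invariant non-degenerate alternating form.

The theorem has two parts. The first is {\em separation}: every class is, in
exactly one way, the product of an anti-symmetric class and an outer
automorphism. In \cite{da3} this is deduced from the classification of Galois
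algebras \cite{mo,da1}. Guillot and Kassel \cite[theorem 4.5]{gk} obtain the
version for invariant twists from the $R$-matrix of a twist, a tool used earlier
by Etingof and Gelaki \cite{eg1}. Meir and Szymik \cite{ms} describe the
auto-equivalences, as a set, for all finite groups.

The second part says that anti-symmetric classes commute and are closed under
composition. This is where the prime 3 matters, and the only earlier proof we
know is the original one, to which the recent paper \cite{nw} also refers. That
proof expands twists along Lagrangian subgroups, computes the support and the
form of a product, expresses the commutator of two twists through a symmetric
tri-multiplicative form, and extracts an invariant cube root. The analogous
result for connected algebraic groups \cite{eg2} uses a commutator calculation
of the same kind.

Here the second part is proved without multiplying out any twists. Given
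anti-symmetric classes $x,y$, separate their product as $xy=zs$, with $z$
anti-symmetric and $s\in\Out(G)$. Galois conjugation of coefficients turns this
single relation into three:
$$x^my^m=z^ms,\qquad m=1,2,3.$$
In any group these relations imply $xy=yx=z$. That last step is a variant of the
textbook exercise on groups in which $(xy)^m=x^my^m$ holds for three consecutive
exponents \cite[section 2.3]{he}. Galois conjugation is a familiar tool for
tensor categories (see for example \cite{sc,ga}), but we have not seen it
applied to this question. For the first part we follow the $R$-matrix method of
\cite{eg1,gk}. The statements of sections \ref{stri} and \ref{ssep} are known;
we prove them directly from the definitions, so that no classification theorem
is needed.

Let $\Aut^1_\Tw(k[G])$ be the subgroup of classes of invariant twists and
$\Out_{cl}(G)$ the group of class-preserving outer automorphisms. The outcome
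(theorem \ref{main}) is that both rows of the following diagram are split short
exact sequences of groups:
$$\xymatrix{
\Aut^{anti}_\Tw(k[G]) \ar[r] \ar@{=}[d] & \Aut^1_\Tw(k[G]) \ar[r] \ar[d]
 & \Out_{cl}(G) \ar[d] \\
\Aut^{anti}_\Tw(k[G]) \ar[r] & \Aut_\Tw(k[G]) \ar[r] & \Out(G) }$$
The introduction of \cite{da3} asserts in addition that the upper row is a
direct product, and this is quoted in \cite{eg2}. Example \ref{burn} shows that
this additional assertion fails for a group of order $5^6$. Section \ref{sprod},
which the proof of the theorem does not use, writes out the product in terms of
subgroups and forms. It recovers the formula of \cite{da3} with a small
correction.

The ground field $k$ is algebraically closed and has characteristic zero, and
$G$ is a finite group of odd order. For an integer $m$ coprime to $|G|$, the
exponent $1/m$ stands for an inverse of $m$ modulo $|G|$.

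\section{Triangular structures}\label{stri}

This section describes the triangular structures on $k[G]$. The description is
due to Davydov (\cite[theorem 3]{da0}, \cite[proposition 5.5]{da3}).

Write $\Delta(g)=g\otimes g$ and $\varepsilon(g)=1$ for the coproduct and the
counit of $k[G]$, and $I$ for the identity map. Subscripts, as in $F_{21}$ or
$F_{13}$, show the positions in which the tensor factors of $F$ are placed. An
element of $k[G]^{\otimes 2}$ is {\em invariant} if it commutes with the image
of $\Delta$. A {\em twist} is an invertible $F\in k[G]^{\otimes 2}$ such that
\begin{equation}\label{coc}
(F\otimes 1)(\Delta\otimes I)(F)=(1\otimes F)(I\otimes\Delta)(F)
\end{equation}
and $(\varepsilon\otimes I)(F)=(I\otimes\varepsilon)(F)=1$. A {\em triangular
structure} is an invertible invariant $R\in k[G]^{\otimes 2}$ such that
\begin{equation}\label{tri}
R_{21}=R^{-1},\qquad (\Delta\otimes I)(R)=R_{13}R_{23}.
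\end{equation}
The set of triangular structures is denoted by $\Tr(k[G])$.

A {\em symplectic pair} $(A,\beta)$ consists of a normal abelian subgroup
$A\subset G$ and a $G$-invariant non-degenerate alternating bi-multiplicative
form $\beta:A\times A\to k^\times$. For such a pair put
$$F_{(A,\beta)}=\frac{1}{|A|}\sum_{x,y\in A}\beta(x,y)\,x\otimes y.$$

\begin{lem}\label{pairs}
The map $(A,\beta)\mapsto F_{(A,\beta)}$ is a bijection from the set of
symplectic pairs onto $\Tr(k[G])$. Each $F_{(A,\beta)}$ is a twist, and for $m$
coprime to $|G|$
\begin{equation}\label{power}
F_{(A,\beta)}^m=F_{(A,\beta^{1/m})}.
\end{equation}
In particular, squaring is a bijection of $\Tr(k[G])$.
\end{lem}
\begin{proof}
Write an element of $k[G]^{\otimes 2}$ as $R=\sum_{g\in G}g\otimes e_g$. The
second equation in (\ref{tri}) says exactly that the $e_g$ are orthogonal
idempotents. Such an $R$ is invertible if and only if $\sum_g e_g=1$, and then
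\begin{equation}\label{rm}
R^m=\sum_{g\in G}g^m\otimes e_g,\qquad m\in\Z.
\end{equation}

For $R=F_{(A,\beta)}$ the elements
\begin{equation}\label{idem}
e_x=\frac{1}{|A|}\sum_{y\in A}\beta(x,y)\,y,\qquad x\in A,
\end{equation}
are the minimal idempotents of $k[A]$, each taken once. So the second equation
in (\ref{tri}) holds, and (\ref{rm}) gives (\ref{power}). The case $m=-1$ is the
first equation in (\ref{tri}). Invariance is clear, so $R$ is a triangular
structure. Permuting factors and inverting, we turn
$(\Delta\otimes I)(R)=R_{13}R_{23}$ and $(\varepsilon\otimes I)(R)=\sum_x e_x=1$
into $(I\otimes\Delta)(R)=R_{13}R_{12}$ and $(I\otimes\varepsilon)(R)=1$. As
$k[A]$ is commutative, both sides of (\ref{coc}) equal $R_{12}R_{13}R_{23}$.
Thus $R$ is a twist. The pair can be read off from the coefficients of $R$.

Conversely, let $R$ be a triangular structure and put $A=\{g\in G:e_g\ne0\}$.
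By (\ref{rm}) the equation $R_{21}=R^{-1}$ reads
\begin{equation}\label{legs}
\sum_{x\in A}e_x\otimes x=\sum_{x\in A}x^{-1}\otimes e_x.
\end{equation}
On each side the first factors are linearly independent, so the second factors
on the two sides span the same space. Hence the span of $A$ is the commutative
algebra spanned by the $e_x$, and $A$ is an abelian subgroup. The $e_x$ are
$|A|$ non-zero orthogonal idempotents of $k[A]$, so they are its minimal
idempotents. They therefore have the form (\ref{idem}), where the $\beta(x,-)$
are distinct characters of $A$. Now (\ref{legs}) says that
$\beta(y,x)=\beta(x^{-1},y)$. So $\beta$ is multiplicative in its first argument
too, and $\beta(x,x)^2=1$. Since $|A|$ is odd, $\beta(x,x)=1$. Finally,
invariance of $R$ means that $A$ is normal and $\beta$ is $G$-invariant.
\end{proof}

\section{Separation of twisted automorphisms}\label{ssep}

We first recall the definitions from \cite{da2}. A {\em twisted automorphism} of
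$k[G]$ is a pair $(f,F)$ of an algebra automorphism and a twist satisfying
\begin{equation}\label{conj}
F\Delta(f(x))F^{-1}=(f\otimes f)(\Delta(x)),\qquad x\in k[G].
\end{equation}
Twisted automorphisms form a group under
$$(f',F')(f,F)=(f'f,\,f'(F)F'),$$
where $f'(F)$ abbreviates $(f'\otimes f')(F)$. An invertible $a\in k[G]$ with
$\varepsilon(a)=1$ defines the {\em gauge transformation}
$$(f,F)\mapsto\big(af(-)a^{-1},\ (a\otimes a)F\Delta(a)^{-1}\big).$$
The gauge classes $[f,F]$ form a quotient group, denoted by $\Aut_\Tw(k[G])$.
Any $\phi\in\Aut(G)$ and any invariant twist $E$ give a twisted automorphism
$(\phi,E)=(I,E)(\phi,1)$.

The first lemma is an instance of Drinfeld's twisting of $R$-matrices \cite{dr}.

\begin{lem}\label{rmat}
For a twisted automorphism $(f,F)$ the element $R=F_{21}^{-1}F$ is a triangular
structure, and it depends only on the class $[f,F]$.
\end{lem}
\begin{proof}
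The right hand side of (\ref{conj}) is a symmetric tensor. So $F$ and $F_{21}$
conjugate the image of $\Delta$ in the same way, and $R$ is invariant. A gauge
transformation replaces $R$ by $\Delta(a)R\Delta(a)^{-1}=R$. Clearly
$R_{21}=R^{-1}$.

Let $\Phi$ be the common value of the two sides of (\ref{coc}). Placing the
tensor factors in positions $i,j,l$, we write (\ref{coc}) as
$\Phi_{ijl}=F_{ij}F_{ij,l}=F_{jl}F_{i,jl}$. Cocommutativity gives
$F_{ij,l}=F_{ji,l}$ and $F_{i,jl}=F_{i,lj}$. Using the invariance of $R$ in the
first two lines, we find
\begin{align*}
\Phi_{312}^{-1}\Phi_{132}&=F_{13,2}^{-1}R_{13}F_{13,2}=R_{13},\\
\Phi_{132}^{-1}\Phi_{123}&=F_{1,23}^{-1}R_{23}F_{1,23}=R_{23},\\
\Phi_{312}^{-1}\Phi_{123}&=F_{3,12}^{-1}F_{12,3}=(\Delta\otimes I)(R).
\end{align*}
The third line is the product of the first two.
\end{proof}

The second lemma expresses the uniqueness of the symmetric fibre functor
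\cite{dm}. The algebra in its proof is the one attached to a twist by Movshev
\cite{mo}.

\begin{lem}\label{sym}
If $(f,F)$ is a twisted automorphism with $F_{21}=F$, then $[f,F]=[\phi,1]$ for
some $\phi\in\Aut(G)$.
\end{lem}
\begin{proof}
The map $x\mapsto F\Delta(x)$ is a coassociative and cocommutative coproduct on
$k[G]$ with counit $\varepsilon$. The dual algebra is commutative and finite
dimensional, so it has a unital homomorphism to $k$. This homomorphism is
evaluation at an element $a\in k[G]$ satisfying
$$F\Delta(a)=a\otimes a,\qquad\varepsilon(a)=1.$$
Let $r>0$ be the rank of left multiplication by $a$ on $k[G]$. On
$k[G]^{\otimes2}$ left multiplication by $a\otimes a$ has rank $r^2$. Left
multiplication by $\Delta(a)$ has rank $r|G|$, because $k[G\times G]$ is free of
rank $|G|$ over the diagonal copy of $k[G]$. As $F$ is invertible, $r=|G|$, so
$a$ is invertible. The gauge transformation by $a^{-1}$ takes $(f,F)$ to a pair
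$(\phi,1)$. By (\ref{conj}) $\phi$ preserves group-like elements, so it comes
from an automorphism of $G$.
\end{proof}

Together these lemmas give separation \cite[proposition 3.1]{da3}.

\begin{prop}\label{sep}
Every element of $\Aut_\Tw(k[G])$ has the form $[\phi,E]=[I,E][\phi,1]$ with
$\phi\in\Aut(G)$ and $E\in\Tr(k[G])$. Two such classes $[\phi,E]$ and
$[\phi',E']$ are equal if and only if $E=E'$ and $\phi,\phi'$ have the same
image in $\Out(G)$.
\end{prop}
\begin{proof}
Given $(f,F)$, lemmas \ref{pairs} and \ref{rmat} provide $E\in\Tr(k[G])$ with
$E^2=F_{21}^{-1}F$. Then $(FE^{-1})_{21}=F_{21}E=FE^{-1}$, so lemma \ref{sym}
applies to $(I,E)^{-1}(f,F)=(f,FE^{-1})$. This proves existence.

The triangular structure attached to $[\phi,E]$ by lemma \ref{rmat} is $E^2$, so
the class determines $E$. It remains to compare $(\phi,1)$ with $(\phi',1)$. A
gauge transformation keeps the twist equal to $1$ exactly when
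$\Delta(a)=a\otimes a$, that is, when $a\in G$.
\end{proof}

From now on $\Out(G)$ is identified with the subgroup of classes $[\phi,1]$. An
invariant twist $F$ is {\em anti-symmetric} if $F_{21}=F^{-1}$, and
$\Aut^{anti}_\Tw(k[G])$ is the set of classes $[I,F]$ of such twists. An
automorphism of $G$ is {\em class-preserving} if it maps each conjugacy class to
itself, or equivalently if it fixes the centre of $k[G]$ pointwise.

\begin{lem}\label{anti}
The map $E\mapsto[I,E]$ is a bijection $\Tr(k[G])\to\Aut^{anti}_\Tw(k[G])$.
\end{lem}
\begin{proof}
By proposition \ref{sep} only surjectivity needs proof. Let $F$ be
anti-symmetric and write $[I,F]=[\phi,E]$ with $E\in\Tr(k[G])$. Then $\phi$ is
conjugation by a unit of $k[G]$, so it is class-preserving. The same unit
transforms $(I,F_{21})$ into $(\phi,E_{21})$. Hence
$$[\phi,E^{-1}]=[I,F]^{-1}=[\phi^{-1},\phi^{-1}(E^{-1})],$$
and $\phi^2$ is inner by proposition \ref{sep}. So $\psi=\phi^{|G|}$ has the
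same image in $\Out(G)$ as $\phi$, and $\psi^2=I$. For $g\in G$ the element
$h=g^{-1}\psi(g)$ is conjugate to $\psi(h)=h^{-1}$. In a group of odd order this
forces $h=1$. Thus $\psi=I$ and $[I,F]=[I,E]$.
\end{proof}

The proof uses only the equality $[I,F_{21}]=[I,F]^{-1}$. So one gets the same
set by imposing anti-symmetry on classes, as is done in \cite[section 6]{da3}.

\section{Galois conjugation and the group structure}\label{sgal}

We now let automorphisms of the ground field act on twisted automorphisms.

\begin{lem}\label{gal}
For every integer $m$ coprime to $|G|$, the group $\Aut_\Tw(k[G])$ has an
automorphism which fixes $\Out(G)$ pointwise and sends each
$x\in\Aut^{anti}_\Tw(k[G])$ to $x^m$.
\end{lem}
\begin{proof}
Let $\zeta\in k$ be a primitive root of unity of order $|G|$. The automorphism
$\zeta\mapsto\zeta^{1/m}$ of $\Q(\zeta)$ extends to an automorphism $\sigma$ of
$k$: let it fix a transcendence basis, and then pass to the algebraic closure.
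Let $\sigma$ act on $k[G]$ and its tensor powers through the coefficients. These
are semi-linear ring automorphisms compatible with $\otimes$, $\Delta$ and
$\varepsilon$. So
$$(f,F)\mapsto(\sigma f\sigma^{-1},\sigma(F))$$
is an automorphism of the group of twisted automorphisms, and it respects gauge
equivalence. It fixes $(\phi,1)$ for every $\phi\in\Aut(G)$. By (\ref{power}),
$$\sigma(F_{(A,\beta)})=F_{(A,\beta^{1/m})}=F_{(A,\beta)}^m,$$
so it sends $[I,F_{(A,\beta)}]$ to its $m$-th power.
\end{proof}

\begin{prop}\label{comm}
If $|G|$ is coprime to $6$, then $\Aut^{anti}_\Tw(k[G])$ is an abelian subgroup
of $\Aut_\Tw(k[G])$.
\end{prop}
\begin{proof}
The set contains the identity and is closed under inversion. Let $x,y$ belong to
it. By proposition \ref{sep}, $xy=zs$ with $z\in\Aut^{anti}_\Tw(k[G])$ and
$s\in\Out(G)$. Lemma \ref{gal} applies with $m=2$ and $m=3$, so
$$xy=zs,\qquad x^2y^2=z^2s,\qquad x^3y^3=z^3s.$$
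Dividing the second and third equations on the right by their predecessors gives
$$x^2yx^{-1}=z=x^3yx^{-2}.$$
Hence $y=xyx^{-1}$, and therefore $yx=xy=z$.
\end{proof}

We can now prove Davydov's theorem.

\begin{theo}\label{main}
Let $G$ be a finite group of order coprime to $6$. Then
$\Aut^{anti}_\Tw(k[G])$ is an abelian normal subgroup of $\Aut_\Tw(k[G])$, and
$$\Aut_\Tw(k[G])=\Out(G)\ltimes\Aut^{anti}_\Tw(k[G]).$$
The map $(A,\beta)\mapsto[I,F_{(A,\beta)}]$ is an $\Out(G)$-equivariant bijection
from the set of symplectic pairs onto $\Aut^{anti}_\Tw(k[G])$. The product
$(A,\beta)$ of two pairs $(A_1,\beta_1)$ and $(A_2,\beta_2)$ is determined by
\begin{equation}\label{law}
F_{(A,\beta)}^2=F_{(A_1,\beta_1)}F_{(A_2,\beta_2)}^2F_{(A_1,\beta_1)}.
\end{equation}
The classes $[I,F]$ of all invariant twists form the subgroup
$$\Aut^1_\Tw(k[G])=\Out_{cl}(G)\ltimes\Aut^{anti}_\Tw(k[G]).$$
\end{theo}
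\begin{proof}
The bijection comes from lemmas \ref{pairs} and \ref{anti}. The identity
$$[\phi,1][I,E][\phi,1]^{-1}=[I,\phi(E)]$$
shows that it is equivariant and that $\Out(G)$ normalises the abelian subgroup
of proposition \ref{comm}. Proposition \ref{sep} then gives the semi-direct
product.

For $E_1,E_2\in\Tr(k[G])$, the triangular structure attached by lemma \ref{rmat}
to $[I,E_1][I,E_2]=[I,E_2E_1]$ is $E_1E_2^2E_1$. This gives (\ref{law}).

Finally, $[\phi,E]$ has a representative $(I,F)$ if and only if $\phi$ is an
inner automorphism of the algebra $k[G]$. Since $k[G]$ is a product of matrix
algebras, this happens exactly when $\phi$ fixes its centre pointwise.
\end{proof}

Apart from lemma \ref{anti}, the argument uses the hypothesis on $|G|$ only
through the orders of normal abelian subgroups, and their least common multiple
can take the place of $|G|$. So the theorem holds for every finite group without
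non-trivial normal $2$-subgroups or $3$-subgroups, provided that
$\Aut^{anti}_\Tw(k[G])$ is defined as the set of classes $[I,F_{(A,\beta)}]$.

\begin{exam}\label{burn}
A non-trivial action of class-preserving automorphisms.
\end{exam}
The following groups are of the kind in which Burnside \cite{bu} found non-inner
class-preserving automorphisms. Let $q=p^2$ for a prime $p\ge5$, and let
$G=\F_q^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Conjugation by $(a,b,c)$ sends $(x,y,z)$ to $(x,y,z+ay-bx)$. Fix a non-trivial
additive character $\omega$ of $\F_q$. The subgroup $A_1=\{(x,0,z)\}$ and the
form
$$\beta_1\big((x,0,z),(x',0,z')\big)=\omega(xz'-x'z)$$
make a symplectic pair. Choose $\theta\in\F_q\setminus\F_p$ and an additive map
$\lambda:\F_q\to\F_q$ with $\lambda(1)=0$ and $\omega(\lambda(\theta))\ne1$. The
automorphism $\phi(x,y,z)=(x,y,z+\lambda(x))$ is class-preserving, by the
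formula for conjugation. For $u=(1,0,0)$ and $v=(\theta,0,0)$ we have
$$\beta_1(u,v)=1,\qquad \beta_1(\phi(u),\phi(v))=\omega(\lambda(\theta))\neq1.$$
So $\phi$ moves the pair $(A_1,\beta_1)$, and $\Aut^1_\Tw(k[G])$ is not abelian.

On the other hand, every class-preserving automorphism of $G$ has the form
$g\mapsto g\mu(g)$ for a homomorphism $\mu:G/Z(G)\to Z(G)$, and any two such
automorphisms commute. Thus $\Out_{cl}(G)\times\Aut^{anti}_\Tw(k[G])$ is
abelian, and so is not isomorphic to $\Aut^1_\Tw(k[G])$.

\section{Products of symplectic pairs}\label{sprod}

As a supplement to theorem \ref{main} we solve (\ref{law}) for $(A,\beta)$.
Commutators in $N=A_1A_2$ lie in $A_1\cap A_2$, which is central in $N$. Since
$|N|$ is odd, Baer's formula \cite{ba}
$$x+y=x^{1/2}yx^{1/2}=xy[x,y]^{-1/2},\qquad [x,y]=xyx^{-1}y^{-1},$$
makes the set $N$ into an abelian group $N^+$. For commuting elements the sum
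equals the product, so $A_1$ and $A_2$ are subgroups of $N^+$, and
$N^+=A_1+A_2$ by comparison of orders. Call $(u_1,u_2)\in A_1\times A_2$
{\em matched} if $\beta_1(u_1,c)=\beta_2(u_2,c)$ for all $c\in A_1\cap A_2$.

\begin{prop}\label{prod}
The pair $(A,\beta)$ determined by (\ref{law}) is given by
$$A=\{u_1+u_2\},\qquad
\beta(u_1+u_2,v_1+v_2)=\beta_1(u_1,v_1)\beta_2(u_2,v_2),$$
where $(u_1,u_2)$ and $(v_1,v_2)$ run over the matched pairs.
\end{prop}
\begin{proof}
Put $E=F_{(A,\beta)}$, $E_i=F_{(A_i,\beta_i)}$ and $Y=E_2^2$. Denote by $*$ the
product in the commutative algebra $k[N^+]^{\otimes2}$. In the sum
$$E^2=E_1YE_1=\frac{1}{|A_1|^2}\sum_{x,y,x',y'\in A_1}
\beta_1(x,y)\beta_1(x',y')\,(x\otimes y)Y(x'\otimes y')$$
make the invertible substitution $x=uc$, $x'=uc^{-1}$, $y=vcd$,
$y'=v(cd)^{-1}$. As $Y$ commutes with $c\otimes c$, the summand becomes
$$\beta_1(u,v)^2\beta_1(c,d)^2\,(u\otimes vd)Y(u\otimes vd^{-1}).$$
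Summation over $c$ leaves only the terms with $d=1$. Since $unu=u^2+n$ for
$n\in N$, formula (\ref{power}) gives
$$E^2=\frac{1}{|A_1|}\sum_{u,v\in A_1}\beta_1(u,v)^2\,(u^2\otimes v^2)*Y
=E_1^2*E_2^2.$$
The right hand side is the $*$-square of $E_1*E_2$, which is a triangular
structure on $k[N^+]$. By (\ref{rm}), squaring a triangular structure on either
$k[G]$ or $k[N^+]$ amounts to the same invertible substitution
$g\otimes h\mapsto g^2\otimes h$. Therefore $E=E_1*E_2$. In particular, by lemma
\ref{pairs}, $(A,\beta)$ is also a symplectic pair for $N^+$.

Let $\chi$ be a character of $N^+$. By orthogonality of characters,
$(\chi\otimes I)(E)$ is the element $u\in A$ with $\beta(u,-)=\chi|_A$, and
every $u\in A$ arises in this way. Likewise $u_i=(\chi\otimes I)(E_i)$ is
determined by $\beta_i(u_i,-)=\chi|_{A_i}$. Characters of $N^+=A_1+A_2$
correspond to pairs of characters of $A_1$ and $A_2$ which agree on
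$A_1\cap A_2$. So $(u_1,u_2)$ runs over all matched pairs as $\chi$ varies. From
$E=E_1*E_2$ we get $u=u_1+u_2$, and then
$\beta(u,v_1+v_2)=\chi(v_1)\chi(v_2)=\beta_1(u_1,v_1)\beta_2(u_2,v_2)$.
\end{proof}

In \cite[lemma 6.2 and proposition 6.3]{da3} the form is written with $u_1u_2$
and $v_1v_2$ in place of $u_1+u_2$ and $v_1+v_2$. The two versions agree when
$A_1$ and $A_2$ commute. In general the sum is needed.

\begin{exam}
A product with non-commuting supports.
\end{exam}
In the group of example \ref{burn} take the second pair $A_2=\{(0,y,z)\}$, with
the form $\beta_2\big((0,y,z),(0,y',z')\big)=\omega(yz'-y'z)$. The matched pairs
are $u_1=(x,0,z_1)$, $u_2=(0,x,z_2)$. With $z=z_1+z_2$ we have
$$u_1+u_2=(x,x,z+x^2/2),\qquad u_1u_2=(x,x,z+x^2).$$
The first expression identifies $A$ with the additive group $\F_q^2$ of pairs
$(x,z)$, and in these coordinates $\beta$ is $\omega(xz'-x'z)$. Using the second
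expression would multiply $\beta$ by $\omega\big(xx'(x-x')/2\big)$, which is not
bi-multiplicative.

\end{document}
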